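\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\head}[1]{\par\smallskip\noindent\textit{#1.}\enspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title[Intersections of a simple and an arbitrary polygon]
{The maximum number of intersections of a simple polygon and an arbitrary polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two simple polygons in general position with odd numbers $m$ and $n$ of
sides intersect in at most $(m-1)(n-1)+2$ points. This 1993 conjecture of
Dillencourt, Mount, and Saalfeld was proved in 2026 by Seo and by Ackerman,
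and Bakaev extended it to pseudolinear polygons.

We show that the same sharp bound holds when only one of the polygons is
simple. The other may cross itself arbitrarily. The result covers
pseudolinear polygons and is new also for straight sides. For $m,n\ge5$ the
remaining simplicity assumption cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

How many times can the boundary of an $m$-gon cross the boundary of an
$n$-gon? For simple polygons in general position, Dillencourt, Mount, and
Saalfeld~\cite{dms} answered this question in 1993 when $m$ or $n$ is even.
For odd $m$ and $n$ they gave a construction with $(m-1)(n-1)+2$ crossings,
but their argument for its optimality was flawed. Upper bounds were later
obtained by {\v C}ern{\'y} et al.~\cite{cerny} and by Ackerman, Keszegh,
and Rote~\cite{akr}, who came within an additive constant of the
construction. In 2026, Seo~\cite{seo} and Ackerman~\cite{ackerman} showed
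that the construction is optimal.

The question also makes sense for curved sides. A \emph{simple affine
arrangement} is a finite family of \emph{pseudolines}, that is, properly
embedded copies of $\mathbb R$ in the plane, in which every two members
have exactly one common point, where they cross, and no point lies on three
members. A \emph{pseudolinear polygon} is a closed curve made of compact
arcs, its \emph{sides}, on distinct members of such an arrangement. It is
\emph{simple} if it does not intersect itself. When two polygons are
considered together, all their sides lie on distinct members of one
arrangement. Their intersections are then crossings in the interiors of
sides. Straight polygons in general position are a special case.
Bakaev~\cite{bakaev} proved the bound in this setting, as conjectured
in~\cite[Section~10]{akr}.

\begin{theorem}[\cite{seo,ackerman,bakaev}]\label{thm:known}
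Two simple pseudolinear polygons with odd numbers $m,n\ge3$ of sides have
at most $(m-1)(n-1)+2$ intersections.
\end{theorem}

These proofs study the bipartite graph formed by the disjoint pairs of
sides. For straight sides, Seo's computer-assisted proof even shows that
this graph has at most three components (see~\cite[Section~1]{ackerman}).
The common geometric tool is the eight-side lemma~\cite[Lemma~7]{akr},
which assumes that both polygons are simple. If both may cross themselves,
the maximum rises to $mn-\max\{m,n\}$; see~\cite{gunther} and
Section~\ref{sec:attain}.

We determine the maximum in the remaining case, where just one polygon is
required to be simple.

\begin{theorem}\label{thm:main}
Let $m,n\ge3$ be odd. The maximum number of intersections of a simple
pseudolinear polygon $P$ with $m$ sides and an arbitrary, possibly
self-intersecting, pseudolinear polygon $Q$ with $n$ sides is
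$(m-1)(n-1)+2$.
\end{theorem}

The proof does not use Theorem~\ref{thm:known} or the graph of disjoint
pairs. We triangulate the convex hull of $P$ and select the triangles whose
vertices cut $P$ into three odd paths. Between two consecutive crossings
with $P$, a side of $Q$ passes through a selected triangle. Since $Q$ is
odd, at most one of these triangles is passed in this way by all its sides.
If there are at most $m-2$ selected triangles, the bound follows at once.
Otherwise there are exactly $m-1$, and we need a geometric lemma on
disjoint triangles, which is proved in Section~\ref{sec:hook}. The count is
carried out in Section~\ref{sec:count}.

\section{The hook lemma}\label{sec:hook}

We call $P$ blue and $Q$ red, and we refer to the pseudoline through a side
as its \emph{support}. No vertex of either color lies on a support of the
other color. Until Section~\ref{sec:even}, both $m$ and $n$ are odd.

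\head{The ambient plane}
We need segments and lines other than the given ones. As
in~\cite{basu}, we obtain them from a topological plane. A reader
interested only in straight sides may work in the Euclidean plane.

Regard the supports as a projective arrangement with a line at infinity
that misses both polygons~\cite[Section~2]{bakaev}. By Levi's enlargement
lemma~\cite[Theorem~5.1.1]{felsner}, a pseudoline can be added through any
two points that are not yet on a common member. We do this for the pairs of
blue vertices, perturbing each new pseudoline off the other blue vertices.
Every finite arrangement extends to a topological projective
plane~\cite{gpwz}. After deleting the line at infinity we get a plane in
which two points lie on a unique line, two lines either cross once or are
parallel (meet at infinity), and every line bounds two convex open
halfplanes. The words line, ray, segment, and convex now refer to this
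plane; see~\cite{convexity} for its convexity theory. No three blue
vertices are collinear.

The directions of directed lines form a circle, the double cover of the
line at infinity. The sense in which a directed line crosses a given line
depends only on its direction, and the two senses correspond to opposite
open semicircles.

All triangles in this section are open. Two disjoint triangles lie on
opposite sides of some line. Indeed, the lines through their edges and the
line at infinity form an arrangement of at most seven pseudolines. Every
arrangement of at most eight pseudolines is stretchable~\cite{gp}, and two
disjoint straight triangles are separated by the line through one of their
edges. The order in which a directed line meets two disjoint triangles is
determined by the sense in which it crosses a separating line.

\head{Rays and tails}
Let $v$ be an endpoint of a red side $r$. It divides the support of $r$
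into two closed rays. The one containing $r$ is the \emph{ray of $r$ at
$v$}, and the other is the \emph{tail of $r$ at $v$}. Thus every red vertex
has two rays and two tails. We direct the two supports at $v$ from the tail
to the ray.

Fix a family $\cT$ of pairwise disjoint triangles. A triangle is
\emph{central} if it meets every red support. It is \emph{ahead of $v$} if
it meets both rays at $v$ and neither tail. Two triangles that meet both
supports at $v$ are \emph{reversed at $v$} if the two directed supports
meet them in opposite orders. They form a \emph{hook at $v$} if one of them
meets only the first tail and the other meets only the second. The
triangles of a hook do not contain $v$, so they are reversed at $v$.

The next lemma combines a standard observation on transversals of disjoint
convex sets with the parity of $n$.

\begin{lemma}[Order lemma]\label{lem:order}
Let $A,B\in\cT$ be distinct.
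\begin{enumerate}
\item[(a)] If two closed rays with a common origin both meet $A$ and $B$,
they meet them in the same order.
\item[(b)] If $A$ and $B$ are central, they are reversed at some red vertex.
\end{enumerate}
In particular, at most one triangle of $\cT$ is ahead of every red vertex.
\end{lemma}

\begin{proof}
In (a), both rays cross a line separating $A$ from $B$, and both start on
the same side of it. For (b), orient each red side in the direction in
which its support meets $A$ before $B$. At a vertex where the pair is not
reversed, both sides point toward the vertex or both point away from it.
If this held everywhere, the two kinds of vertices would alternate along
$Q$, and $n$ would be even.
\end{proof}

The following lemma takes the place of the eight-side lemma. It is inspired
by~\cite[Lemma~7]{akr} and by the first step of the proof
in~\cite[Section~2]{bakaev}, which uses only the disjointness of the blue
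sides. Here the red sides are allowed to cross, and $u$ and $v$ may be
adjacent.

\begin{lemma}[Hook lemma]\label{lem:hook}
Let $u$ and $v$ be red vertices. Suppose that both triangles of some hook
at $u$ are ahead of $v$, and that some two triangles ahead of $u$ are
reversed at $v$. Then one of the tails at $v$ is \emph{shadowed}: every
triangle of $\cT$ that is ahead of $u$ and meets this tail also meets the
other tail at $v$.
\end{lemma}

\begin{proof}
Let $C,C'$ be the hook and $A,A'$ the reversed pair. By
Lemma~\ref{lem:order}(a), the supports at $v$ meet $C$ and $C'$ in the same
order, say $C$ first. Let $\varphi$ be the directed support at $u$ whose
tail meets $C$, and let $\varphi'$ be the other one. Similarly, $\varphi$
and $\varphi'$ meet $A$ and $A'$ in the same order, say $A$ first. Let
$\theta$ be the directed support at $v$ that also meets $A$ first, and let
$\theta'$ be the other one. We show that the tail on $\theta$ is shadowed.

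\head{Four directions}
Take a line separating $C$ from $C'$ and a line separating $A$ from $A'$.
Record by two signs the senses in which a directed line crosses them. Then
\[
 \theta:(+,+),\qquad \varphi:(+,+),\qquad
 \theta':(+,-),\qquad \varphi':(-,+).
\]
So the separating lines are not parallel. Their directions cut the circle
into four arcs, with signs $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$ in cyclic
order.

Suppose that $B\in\cT$ is ahead of $u$ and meets the tail on $\theta$ but
not the tail on $\theta'$. Then $B\ne C$ and $v\notin B$. The line $\theta$
meets $B$ before $C$, whereas $\varphi$ meets $C$ before $B$. Hence
$\theta$ and $\varphi$ have different directions. Their directions are not
opposite either, since their signs agree. Thus they cross at a point $o$.

Use $\theta$ as the $x$-axis and $\varphi$ as the $y$-axis, with origin $o$
and coordinates given by projection parallel to the axes. We need only that
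each coordinate is monotone along every line. The two positive axis
directions lie in the arc $(+,+)$, and the two negative ones lie in the arc
$(-,-)$. Therefore one of $\theta',\varphi'$ runs \emph{down and right},
with $x$ increasing and $y$ decreasing, and the other runs \emph{up and
left}.

Write $v=(x_0,0)$ and $u=(0,y_0)$. Both $B$ and $C$ meet both axes, and
\begin{equation}\label{eq:axes}
\begin{aligned}
 x&<x_0\ \text{ on }B\cap\theta, &\qquad y&>y_0\ \text{ on }B\cap\varphi,\\
 x&>x_0\ \text{ on }C\cap\theta, &\qquad y&<y_0\ \text{ on }C\cap\varphi.
\end{aligned}
\end{equation}
Choose $b_1\in B\cap\theta$, $b_2\in B\cap\varphi$, $c_1\in C\cap\theta$,
and $c_2\in C\cap\varphi$. We will show that $B$ and $C$ both meet the two
closed positive half-axes, or both meet the two closed negative half-axes.
This contradicts Lemma~\ref{lem:order}(a), since the axes meet $B$ and $C$
in opposite orders.

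\head{The line $\varphi'$ runs down and right}
The triangle $B$ meets the ray on $\varphi'$ in a point $b$ with $x(b)>0$
and $y(b)<y_0$. If $x(b_1)\le0$, the segment $b_1b$ meets $\varphi$ in a
point of $B$. The $y$-coordinate of this point exceeds $y_0$ and lies
between $y(b)$ and $0$, so it belongs to $(y_0,0]$. Thus $x(b_1)\le0$
implies that $y_0<0$ and that $B$ meets both closed negative half-axes.

Symmetrically, $C$ meets the ray on $\theta'$ in a point with $x<x_0$ and
$y>0$. So $y(c_2)\le0$ implies that $x_0<0$ and that $C$ meets both closed
negative half-axes. By~\eqref{eq:axes}, each of the inequalities
$x(b_1)\le0$ and $y(c_2)\le0$ therefore implies the other, and if they hold
we are done. If both fail, \eqref{eq:axes} puts all of $b_1,b_2,c_1,c_2$ on
the positive half-axes.

\head{The line $\theta'$ runs down and right}
Let $H$ be the open halfplane bounded by $\theta'$ that contains $b_1$.
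Both directed axes cross $\theta'$ from $H$ to the other side. The part of
$\theta'$ with $y\ge0$ is its tail, which misses $B$ and $C$. By convexity,
every point of $B$ with $y\ge0$ lies in $H$, as $b_1$ does. Likewise, every
point of $C$ with $y\ge0$ lies outside $H$, as $c_1$ does.

The triangle $C$ meets the ray on $\varphi'$ in a point $c$ with $x(c)<0$
and $y(c)>y_0$. Suppose that $x(c_1)\ge0$. Then the segment $c_1c$ meets
$\varphi$ in a point $c^*\in C$. Its $y$-coordinate is less than $y_0$ and
lies between $0$ and $y(c)$, so $0\le y(c^*)<y_0<y(b_2)$. Hence $b_2\in H$.
The earlier point $c^*$ of $\varphi$ then also lies in $H$, which is
impossible.

Thus $x(b_1)<x_0<x(c_1)<0$. It follows that $o$, and with it the whole
positive $y$-axis, lies outside $H$. Hence $y(c_2)<y(b_2)<0$, and all four
points lie on the negative half-axes.
\end{proof}

\section{The counting argument}\label{sec:count}

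Write $m=2h+1$, and let $X$ be the number of intersections of $P$ and $Q$.
Our aim is the inequality
\[
 X\le 2h(n-1)+2.
\]
Let $D$ be the interior of $P$. A red vertex is \emph{inner} if it lies in
$D$, and \emph{outer} otherwise. For a curve $\gamma$, let $\crs(\gamma)$
be the number of its crossings with $P$.

\subsection{Odd triangles}

Consider an abstract triangulation of the cycle $P$ by noncrossing chords.
Its \emph{dual tree} has a leaf for each side and a node of degree three
for each triangle. Call a triangle \emph{odd} if its vertices cut $P$ into
three paths of odd length.

\begin{lemma}[Odd-triangle lemma]\label{lem:odd}
Every triangulation of $P$ has the following properties.
\begin{enumerate}
\item[(a)] It has exactly $h$ odd triangles.
\item[(b)] Every path between two leaves of the dual tree contains an odd
triangle.
\item[(c)] In every $2$-coloring of the vertices, the number of bichromatic
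sides is at most twice the number of odd triangles that are not
monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
Each edge of the dual tree splits the $m$ leaves into an odd and an even
group. Direct it toward the even group. No edge then points to a leaf. Odd
triangles have in-degree three, and all other triangles have in-degree one.
There are $m-2$ triangles and $2m-3$ edges, so the number $t$ of odd
triangles satisfies $m-2+2t=2m-3$. This proves (a).

On a path between two leaves, the first edge points forward and the last
points backward. Some triangle on the path therefore has two incoming
edges, which proves (b).

Every triangle has zero or two bichromatic edges. The corresponding dual
edges thus form vertex-disjoint paths that join the bichromatic sides in
pairs. Applying (b) to each of these paths gives (c).
\end{proof}

The regions between $P$ and the boundary of its convex hull are simple
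polygons, called \emph{pockets}. Triangulate $D$ and all pockets by
segments between blue vertices. The usual construction of a diagonal works
in our plane. Namely, at a convex corner $awb$ of a simple polygon with at
least four sides, either $ab$ is a diagonal, or the triangle $awb$ contains
other vertices. In the latter case, rotate a ray about $a$ from $w$ toward
$b$ and join $w$ to the first of these vertices that it hits.

The hull edges and the diagonals of the pockets extend to a second abstract
triangulation of $P$, by adding chords between hull vertices. Let $\cI$
consist of the interiors of the odd triangles in $D$, and let $\cE$ consist
of the interiors of the odd triangles in the pockets. Then $|\cI|=h$ and
$|\cE|\le h$. From now on $\cT=\cI\cup\cE$. Its members are pairwise
disjoint and miss $P$.

\subsection{Gaps}

Let $\gamma$ be a red side together with none, one, or both of its own
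tails. A \emph{gap} of $\gamma$ is the open segment between two consecutive
crossings with $P$. We say that $\gamma$ \emph{uses} a triangle if one of
its gaps meets that triangle. Let $i(\gamma)$ and $e(\gamma)$ be the
numbers of triangles used in $\cI$ and in $\cE$.

\head{Tail rule}
If a triangle meets a tail that is omitted from $\gamma$, then $\gamma$
does not use it. Indeed, the triangle is convex and misses $P$, while every
gap is separated from that tail by a point of $P$.

\begin{lemma}[Gap lemma]\label{lem:gap}
Let $\delta(\gamma)\in\{0,1,2\}$ be the number of endpoints of $\gamma$ in
$D$. Then
\begin{align}
 \crs(\gamma)&\le i(\gamma)+e(\gamma)+1,\label{eq:both}\\
 \crs(\gamma)&\le 2i(\gamma)+\delta(\gamma),\label{eq:in}\\
 \crs(\gamma)&\le 2e(\gamma)+2-\delta(\gamma).\label{eq:out}
\end{align}
\end{lemma}

\begin{proof}
A gap lies in $D$ or in a pocket, joins two different blue sides, and
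avoids the blue vertices. It traces a walk between two leaves of a dual
tree, so it meets a member of $\cI$ or $\cE$, respectively, by
Lemma~\ref{lem:odd}(b). By convexity, different gaps meet different
triangles. This gives~\eqref{eq:both}.

Each crossing is an endpoint of exactly one component of $\gamma\cap D$.
A gap accounts for two crossings. Any other component contains an endpoint
of $\gamma$ and accounts for at most one. This gives~\eqref{eq:in}. The
same count outside $D$ gives~\eqref{eq:out}, with an end at infinity
counted as lying outside $D$.
\end{proof}

When $|\cE|=h$, the last bound improves for curves without endpoints, even
if they are bent.

\begin{lemma}[Unbounded curves]\label{lem:unbounded}
Suppose that $|\cE|=h$. Let $\gamma$ consist of a red side and, at each of
its endpoints, one of the two tails at that vertex. If $\gamma$ crosses
every blue side at most once, then $\crs(\gamma)$ is at most twice the
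number of triangles of $\cE$ that $\gamma$ meets.
\end{lemma}

\begin{proof}
The curve closes up at infinity. Its complement can therefore be
$2$-colored so that the color changes exactly across $\gamma$. This colors
the blue vertices. The crossed sides are bichromatic, and a triangle missed
by $\gamma$ has vertices of one color. Since $|\cE|=h$, all odd triangles
of the second triangulation belong to $\cE$. Now apply
Lemma~\ref{lem:odd}(c).
\end{proof}

\subsection{Covering by tails}\label{sec:cover}

Let $\cN$ be the set of central triangles that meet a tail at an inner
vertex, excluding those members of $\cI$ that also meet a tail at an outer
vertex. Choose an inclusion-minimal set $\cS$ of tails at inner vertices
such that every triangle of $\cN$ meets a tail in $\cS$. Each tail in $\cS$
then has a \emph{private} triangle: a member of $\cN$ that meets this tail
and no other tail in $\cS$. A red vertex is \emph{double} if both its tails
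belong to $\cS$.

\begin{lemma}[Double vertices]\label{lem:double}
At most one red vertex is double.
\end{lemma}

\begin{proof}
Suppose that $u\ne v$ are double, and choose a private triangle for each of
their four tails. These triangles are central. The two chosen at $u$ form a
hook at $u$ and are ahead of $v$. The two chosen at $v$ form a hook at $v$
and are ahead of $u$. By Lemma~\ref{lem:hook}, some tail at $v$ is
shadowed. Its private triangle then meets the other tail at $v$ as well, a
contradiction.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We distinguish two cases according to the size of $\cE$. The second case
needs two different counts.

\head{Fewer than $h$ exterior triangles}
Suppose that $|\cE|<h$, so that $|\cT|\le m-2$. By the tail rule, a
triangle used by every red side is ahead of every red vertex. By
Lemma~\ref{lem:order} there is at most one such triangle. Summing
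\eqref{eq:both} over the red sides gives
\[
 X\le n+(m-2)(n-1)+1=(m-1)(n-1)+2.
\]
For the rest of the proof, assume that $|\cE|=h$.

\head{The interior count}
Let $\cS'\subseteq\cS$ be any set of tails that together meet every
triangle of $\cN\cap\cI$. Let $d\le1$ be the number of vertices with both
tails in $\cS'$. Let $\varepsilon\le1$ be the number of triangles of $\cI$
that are ahead of every red vertex. We claim that
\begin{equation}\label{eq:interior}
 X\le 2h(n-1)+2d+2\varepsilon.
\end{equation}

Extend each red side $r$ to a curve $\gamma_r$ by attaching its tails at
inner vertices, except those in $\cS'$. If there are $p$ inner vertices,
we attach $2p-|\cS'|$ tails in all, and each of them crosses $P$. The
curves have $|\cS'|$ endpoints in $D$, and $|\cS'|\le p+d$. Hence
\eqref{eq:in} gives
\[
 X\le 2\sum_r i(\gamma_r)+|\cS'|-(2p-|\cS'|)
  \le 2\sum_r i(\gamma_r)+2d.
\]
Consider a triangle of $\cI$ that is not ahead of every red vertex. Either
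it misses a red support, or it meets a tail at an outer vertex, or it
belongs to $\cN$ and meets a tail in $\cS'$. In each case some $\gamma_r$
does not use it, by the tail rule in the last two cases. Thus
$\sum_r i(\gamma_r)\le h(n-1)+\varepsilon$, which
proves~\eqref{eq:interior}.

We are done unless $\varepsilon=1$ and $d=1$ for every choice of $\cS'$.
So assume that some $\Delta\in\cI$ is ahead of every red vertex and that
there is a double vertex $u$. Each tail at $u$ has a private triangle in
$\cI$, since otherwise we could leave that tail out of $\cS'$. These two
triangles form a hook at $u$. By the definition of $\cN$, they are central
and meet no tail at an outer vertex. Hence they are ahead of every outer
vertex.

\head{The exterior count}
Call an outer vertex $v$ \emph{active} if $\Delta$ and some triangle ahead
of $u$ are reversed at $v$. Lemma~\ref{lem:hook} applies to $u$ and $v$,
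so we may fix a shadowed tail $\tau_v$ at every active vertex.

We now define new curves $\gamma_r$. Start with the red side $r$ and treat
each of its endpoints $v$ as follows.
\begin{enumerate}
\item[(i)] If $v$ is inner, attach the tail of $r$ at $v$ unless it belongs
to $\cS$.
\item[(ii)] If $v$ is outer and not active, or if $v$ is active and
$\tau_v$ is the tail of $r$, attach the tail of $r$ at $v$.
\item[(iii)] If $v$ is active and $\tau_v$ is the tail of the other side at
$v$, attach $\tau_v$ provided that it is disjoint from $P$. Such a tail is
\emph{borrowed}.
\end{enumerate}
An endpoint at which these rules attach nothing is a \emph{loose end}. It
has weight $1$ if it is inner and weight $2$ if it is outer. If $\gamma_r$
has a loose end, we discard its borrowed tail, if there is one. This
creates no new loose end, and it leaves $\gamma_r$ on the support of $r$.

If $\gamma_r$ has a loose end, \emph{charge} to $r$ the triangles of $\cE$
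that $\gamma_r$ uses. Otherwise charge to $r$ those that $\gamma_r$ meets.
Let $k_r$ be the number of triangles charged to $r$, and let $w_r$ be the
total weight of the loose ends of $\gamma_r$. Then
\begin{equation}\label{eq:charge}
 \crs(\gamma_r)\le 2k_r+w_r.
\end{equation}
Indeed, without loose ends this is Lemma~\ref{lem:unbounded}, which applies
because borrowed tails miss $P$. With a loose end it follows
from~\eqref{eq:out}: either $w_r\ge2$, or $w_r=1$ and
$\delta(\gamma_r)\ge1$.

The vertex $u$ has two loose ends, of total weight $2$. Every other vertex
has at most one, and then the other side at that vertex receives its own
tail. At an inner vertex this tail crosses $P$ at least once. At an outer
vertex it is $\tau_v$, which meets $P$ by (iii) and hence crosses it at
least twice. So the crossings on attached tails make up for all weights
except those at $u$. Summing~\eqref{eq:charge} yields
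\begin{equation}\label{eq:exterior}
 X\le 2\sum_r k_r+2.
\end{equation}

\head{No triangle is charged to all sides}
It remains to find, for each $B\in\cE$, a red side to which $B$ is not
charged. Then $\sum_r k_r\le h(n-1)$, and~\eqref{eq:exterior} is the
required bound.

Suppose first that $B$ is not ahead of $u$. Since $u\in D$, the triangle
$B$ does not contain $u$, so it misses one of the rays at $u$. The
corresponding curve $\gamma_r$ has a loose end at $u$ and lies in that ray.
Thus $B$ is not charged to $r$.

Now suppose that $B$ is ahead of $u$. Since borrowed tails are shadowed, we
have the following implication.
\begin{itemize}
\item[$(*)$] If $B$ meets a tail borrowed by $r$ at a vertex, then $B$
meets the tail of $r$ at that vertex.
\end{itemize}
In particular, if $B$ misses the support of $r$, it misses $\gamma_r$. So
we may assume that $B$ is central. If $B$ meets a tail at an inner vertex,
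then $B\in\cN$, and $B$ meets a tail in $\cS$. The corresponding curve has
a loose end there and does not use $B$, by the tail rule.

In the remaining case, Lemma~\ref{lem:order}(b) gives a vertex $v$ at which
$B$ and $\Delta$ are reversed. Recall that $\Delta$ is ahead of $v$. By
Lemma~\ref{lem:order}(a), the triangle $B$ misses a ray at $v$. So it meets
a tail at $v$ and does not contain $v$. It cannot meet both tails, for then
it would precede $\Delta$ on both supports. It follows that $v$ is outer
and active, and that the tail met by $B$ is not $\tau_v$.

Let $r$ be the side to which this tail belongs. By (iii), the tail is not
attached to $r$. The triangle $B$ misses $\tau_v$ and the ray of $r$ at
$v$. This ray contains $r$ and the tail of $r$ at its other endpoint. By
$(*)$, the triangle also misses any tail borrowed at that endpoint. Hence
$B$ misses $\gamma_r$ and is not charged to $r$.
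\end{proof}

\subsection{The cases with an even number of sides}\label{sec:even}

A closed polygon, simple or not, crosses a support of the other polygon an
even number of times. This gives the bound $m(n-1)$ when $n$ is odd and the
bound $(m-1)n$ when $m$ is odd. For even $m$ and $n$ there is the trivial
bound $mn$. Whenever $m$ or $n$ is even, the applicable bound is attained
by simple polygons~\cite{dms}. Together with Theorem~\ref{thm:main}, this
shows that allowing one of the two polygons to cross itself never increases
the maximum.

\subsection{Attainment of the bound}\label{sec:attain}

For all odd $m,n\ge3$, the construction of~\cite{dms} (see
also~\cite[Figure~1]{akr}) gives simple straight polygons with
$(m-1)(n-1)+2$ crossings. After a small perturbation their supports form a
simple arrangement. This completes the proof of Theorem~\ref{thm:main}.

Finally, we recall why one polygon has to be simple. Let $m\ge n$ be odd.
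Place $2n$ points on a circle, label them cyclically by $\mathbb Z_{2n}$,
and join each $j$ to $j+n-1$. The even points form a closed blue $n$-gon,
and the odd points form a closed red $n$-gon. The short arc cut off by a
blue side contains $(n-1)/2$ red vertices, no two of them adjacent, so each
blue side crosses $n-1$ red sides. Replace one blue side by a thin zigzag
of $m-n+1$ sides running along it, and perturb. The resulting polygons have
$m(n-1)$ crossings. This attains the parity bound of
Section~\ref{sec:even} and exceeds $(m-1)(n-1)+2$ for $n\ge5$. We do not
determine the maximum when $P$ is allowed a prescribed positive number of
self-crossings.

\begin{thebibliography}{GPWZ94}

\bibitem[Ack26]{ackerman}
E.~Ackerman, \emph{Intersections of odd polygons revisited},
arXiv:2611.24343, 2026.

\bibitem[AKR22]{akr}
E.~Ackerman, B.~Keszegh, and G.~Rote, \emph{An almost optimal bound on the
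number of intersections of two simple polygons}, Discrete Comput. Geom.
\textbf{68} (2022), 1049--1077.

\bibitem[Bak26]{bakaev}
E.~Bakaev, \emph{The maximum number of intersections of two pseudolinear
polygons}, arXiv:2611.37919, 2026.

\bibitem[BGHP05]{basu}
S.~Basu, J.~E. Goodman, A.~Holmsen, and R.~Pollack, \emph{The Hadwiger
transversal theorem for pseudolines}, Combinatorial and Computational
Geometry, MSRI Publications, vol.~52, 2005.

\bibitem[CKK+03]{cerny}
J.~{\v C}ern{\'y}, J.~K{\'a}ra, D.~Kr{\'a}l', P.~Podbrdsk{\'y},
M.~Sot{\'a}kov{\'a}, and R.~{\v S}{\'a}mal, \emph{On the number of
intersections of two polygons}, Comment. Math. Univ. Carolin. \textbf{44}
(2003), 217--228.

\bibitem[DGH+07]{convexity}
R.~Dhandapani, J.~E. Goodman, A.~Holmsen, R.~Pollack, and S.~Smorodinsky,
\emph{Convexity in topological affine planes}, Discrete Comput. Geom.
\textbf{38} (2007), 243--257.

\bibitem[DMS93]{dms}
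M.~B. Dillencourt, D.~M. Mount, and A.~Saalfeld, \emph{On the maximum
number of intersections of two polyhedra in 2 and 3 dimensions}, Proc. 5th
Canadian Conference on Computational Geometry, 1993, pp.~49--54.

\bibitem[FG17]{felsner}
S.~Felsner and J.~E. Goodman, \emph{Pseudoline arrangements}, Handbook of
Discrete and Computational Geometry, 3rd ed., CRC Press, 2017, Chapter~5.

\bibitem[GP80]{gp}
J.~E. Goodman and R.~Pollack, \emph{Proof of Gr{\"u}nbaum's conjecture on
the stretchability of certain arrangements of pseudolines}, J. Combin.
Theory Ser. A \textbf{29} (1980), 385--390.

\bibitem[GPWZ94]{gpwz}
J.~E. Goodman, R.~Pollack, R.~Wenger, and T.~Zamfirescu, \emph{Arrangements
and topological planes}, Amer. Math. Monthly \textbf{101} (1994), 866--878.

\bibitem[G{\"u}n12]{gunther}
F.~G{\"u}nther, \emph{The maximum number of intersections of two polygons},
arXiv:1207.0996, 2012. Cited only for polygons that need not be simple.

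\bibitem[Seo26]{seo}
J.~Y. Seo, computer-assisted proof of the Dillencourt--Mount--Saalfeld
conjecture, 2026. Cited as described in \cite{ackerman} and \cite{bakaev}.

\end{thebibliography}

\end{document}
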